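\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Overgroups of exterior powers of an elementary group.\\Levels revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bw}[1]{\mathord{\raisebox{2pt}{\hbox{$\scriptstyle{\bigwedge^{\!#1}}$}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

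\begin{document}

\begin{abstract}
Lubkov and Nekrasov stated two theorems on the groups between $\bw{m}\E_n(R)$ and $\GL_{\binom nm}(R)$ for $n\geq 3m$. We show that the first, the \emph{level computation}, is false as stated, already over $\mathbb Z/9$. We give a short proof of a sharp corrected version, which recovers the original statement for exactly those rings over which it is true. The second, the \emph{level reduction}, is proved in full. The proofs work for every commutative ring and all $n\geq 2m+1$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is about the following problem.

\begin{problem}
Let $R$ be a commutative ring and $N=\binom nm$. Describe the groups $H$ such that
$$\bw{m}\E_n(R)\leq H\leq\GL_N(R).$$
\end{problem}

The simplest answer one could hope for is the \emph{standard description} by a single ideal. It would attach to each $H$ an ideal $A$ of $R$ with
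\begin{equation}\tag{$*$}\label{eq:sandwich}
\bw{m}\E_n(R)\cdot\E_N(R,A)\leq H\leq N_{\GL_N(R)}\bigl(\bw{m}\E_n(R)\cdot\E_N(R,A)\bigr).
\end{equation}

Nikolai Vavilov and Victor Petrov obtained descriptions of this kind for symplectic and orthogonal groups \cite{VPsp,VPo}. For tensor products, the level introduced by Ananyevskiy, Vavilov and Sinchuk consists of three ideals \cite{AVS}. Exterior powers over fields were treated by Bruce Cooperstein \cite{Coop} (exterior squares, finite fields) and Gary Seitz \cite{Seitz} (algebraically closed fields).

Over rings the problem was taken up by Roman Lubkov and Ilia Nekrasov \cite{LN}, for $n\geq3m$ and $2\in R^*$; see also \cite{LN0,L}. Their main result, the level computation \cite[Theorem~2]{LN}, asserts that there is a largest ideal $A$ satisfying the left inclusion in \eqref{eq:sandwich}, and that
\begin{equation}\tag{$**$}\label{eq:clause}
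t_{I,J}(\xi)\in H\ \Longrightarrow\ \xi\in A\qquad\text{for all } I\neq J.
\end{equation}
Their level reduction \cite[Theorem~3]{LN} identifies the normalizer in \eqref{eq:sandwich}.

\emph{The level computation cannot be proved in this form, because \eqref{eq:clause} is false.} There are counterexamples with $2\in R^*$ for every $m\geq3$ and $n\geq3m$, and also for $(n,m)=(8,2)$. The gap is in the proof of \cite[Proposition~18]{LN}. The double commutators there produce transvections with parameter $\pm\xi^2\zeta\zeta_1$, so the conclusion they give concerns $\xi^2$ and not $\xi$. We prove the best possible replacement for \eqref{eq:clause}, and we prove the level reduction as stated.

Our level computation rests on one conjugation formula and one commutator. It needs no classification of commutators, no double commutators and no division by $2$. The induction in \cite[Lemma~20]{LN} is replaced by the choice of one decomposable polyvector (Lemma~\ref{lem:relative}). In the level reduction, the calculation with the Hall--Witt identity is replaced by the fact that central factors do not affect commutators.

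The level reduction also needs the normalizer of $\bw{m}\E_n(R)$ itself, which \cite{LN} uses without proof. It is approached through invariant forms in \cite{LN0,L}. The later paper \cite{LN2} computes the scheme-theoretic normalizer for $m\mid n$, $n\geq 3m$, and deduces the abstract one for some rings, such as algebras over infinite fields. We compute the abstract normalizer over every commutative ring by linear algebra. The plan, to recognize transvections by their rank and then read off a basis, comes from the classical theory of automorphisms of linear groups \cite{OM}.

Section~\ref{sec:main} states the results. Section~\ref{sec:notation} fixes notation and lists the facts we quote. The proofs are in Section~\ref{sec:proofs}: exterior squares in \S\ref{ss:square}, the level in \S\ref{ss:level}--\S\ref{ss:sharp}, and normalizers in \S\ref{ss:norm}--\S\ref{ss:reduction}.

\section{Main results}\label{sec:main}

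Throughout, $R$ is a commutative ring with $1$, $m\geq2$ and $n\geq2m+1$. This covers the range $n\geq3m$ of \cite{LN} apart from $m=1$, where the level is $R$ and the level reduction is Suslin's normality theorem. An \emph{overgroup} is a subgroup of $\GL_N(R)$ containing $\bw{m}\E_n(R)$. Rows and columns of matrices in $\GL_N(R)$ are indexed by $m$-element subsets $I,J,\dots$ of $\{1,\dots,n\}$. Put
$$\E\bw{m}\E_n(R,A)=\bw{m}\E_n(R)\cdot\E_N(R,A),\qquad
c=\begin{cases}n-2,&m=2,\\0,&m\geq3.\end{cases}$$

\begin{theorem}[Level computation]\label{thm:level}
For every overgroup $H$ there is a largest ideal $A$ of $R$ such that $\E\bw{m}\E_n(R,A)\leq H$. If $t_{I,J}(\xi)\in H$, then $\xi^2R+c\,\xi R\subseteq A$. If in addition $|I\cap J|=m-1$, then $\xi\in A$.
\end{theorem}

We call $A$ the \emph{level} of $H$. In particular, \eqref{eq:clause} holds whenever $R/A$ is reduced. The bound in Theorem~\ref{thm:level} is attained for every $R$ and every $\xi$.

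\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\xi\in R$ and $I\cap J=\varnothing$. The level of the group generated by $\bw{m}\E_n(R)$ and $t_{I,J}(\xi)$ equals $\xi^2R+c\,\xi R$.
\end{theorem}

For instance, take $R=\mathbb Z/9$ and $\xi=3$, with $m\geq3$ or $(n,m)=(8,2)$. This group contains $t_{I,J}(3)$ and has level zero. The two theorems together give the exact range of validity of \cite[Theorem~2]{LN}.

\begin{corollary}
The implication \eqref{eq:clause} holds for all overgroups if and only if $\xi\in\xi^2R+c\,\xi R$ for every $\xi\in R$.
\end{corollary}

For $m\geq3$ this condition says that $R$ is von Neumann regular. For $m=2$ it also holds whenever $n-2\in R^*$.

Let $\rho_A\colon\GL_N(R)\to\GL_N(R/A)$ be reduction modulo $A$.

\begin{theorem}[Level reduction]\label{thm:reduction}
For every ideal $A$ of $R$,
$$N_{\GL_N(R)}\bigl(\E\bw{m}\E_n(R,A)\bigr)=\rho_A^{-1}\bigl(\bw{m}\GL_n(R/A)\bigr).$$
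\end{theorem}

\section{Principal notation}\label{sec:notation}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The identity matrix is $e$, the matrix units are $e_{i,j}$, and $t_{i,j}(\xi)=e+\xi e_{i,j}$ for $i\neq j$. The module $\bw{m}R^n=R^N$ has the basis of columns $e_I=e_{i_1}\wedge\dots\wedge e_{i_m}$, where $I=\{i_1<\dots<i_m\}$. The dual rows are $e_I^*$. Two indices are \emph{adjacent} if $|I\cap J|=m-1$. The group $\E_N(R,A)$ is the normal closure in $\E_N(R)$ of all $t_{I,J}(\xi)$ with $\xi\in A$, and $\GL_N(R,A)=\ker\rho_A$. We abbreviate $E=\bw{m}\E_n(R)$.

For $z\in\M_n(R)$ define $D(z)\in\M_N(R)$ by
$$D(z)(v_1\wedge\dots\wedge v_m)=\sum_s v_1\wedge\dots\wedge zv_s\wedge\dots\wedge v_m .$$
Its entry $D(z)_{I,J}$ vanishes unless $I$ and $J$ are equal or adjacent. For $a\in\GL_n(R)$, a column $u$ and a row $f$ we have
\begin{equation}\label{eq:D}
{}^{\bw{m}a}D(z)=D({}^az),\qquad D(z)D(z')-D(z')D(z)=D(zz'-z'z),\qquad \bw{m}(e+uf)=e+D(uf).
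\end{equation}
For $i\neq j$ put $X_{ij}=D(e_{i,j})$. This operator sends $e_I$ to $\pm e_{(I\setminus j)\cup i}$ if $j\in I$ and $i\notin I$, and to zero otherwise. The group $E$ is generated by the matrices
$$x_{ij}(\zeta)=\bw{m}t_{i,j}(\zeta)=e+\zeta X_{ij}.$$
Each is a product of commuting elementary transvections, so $E\leq\E_N(R)$. The group $E$ is perfect, since $\E_n(R)$ is.

As in \cite{LN}, the symbol $\bw{m}\GL_n(R)$ denotes the $R$-points of the scheme-theoretic image of $\bw{m}\colon\GL_n\to\GL_N$. This image is a closed subgroup scheme of $\GL_N$, isomorphic to $\GL_n/\mu_m$; see \cite{VPe}. Its $R$-points include $\lambda\cdot\bw{m}b$ for all $\lambda\in R^*$ and $b\in\GL_n(R)$, because this matrix equals $\bw{m}(\mu b)$ over the extension $R[\mu]/(\mu^m-\lambda)$.

We quote three standard facts, all of which are also quoted in \cite{LN}. Theorems~\ref{thm:level} and~\ref{thm:sharp} use only the first.
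\begin{itemize}
\item[(F1)] $\E_N(R,A)$ is generated by the matrices ${}^{t_{J,I}(\zeta)}t_{I,J}(\xi)$ with $\xi\in A$, $\zeta\in R$ \cite{VS,Tits}.
\item[(F2)] $\E_N(R)$ and $\E_N(R,A)$ are normal in $\GL_N(R)$ \cite{Suslin}, and $[\E_N(R),\GL_N(R,A)]\leq\E_N(R,A)$ \cite{Vas,BV}.
\item[(F3)] $\bw{m}\E_n(R)$ is normal in $\bw{m}\GL_n(R)$. This is \cite[Theorem~1]{PS} for the split reductive group $\GL_n/\mu_m$.
\end{itemize}

\section{Proofs \& Computations}\label{sec:proofs}

\subsection{Exterior square of elementary groups}\label{ss:square}

In this subsection $m=2$. The following relation, which accounts for the constant $c$, is taken together with the idea of its proof from \cite[Proposition~19]{LN}.

\begin{lemma}\label{lem:square}
If an overgroup $H$ contains $t_{I,J}(\xi)$ for all disjoint $I,J$, then it contains $t_{13,23}((n-2)\xi)$.
\end{lemma}

\begin{proof}
The transvections $t_{1k,2l}(\cdot)$ with $k,l\geq3$ commute with each other. For $k\geq4$, the group $H$ contains
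$${}^{x_{k3}(1)}t_{13,2k}(\xi)=e+\xi(e_{13}+e_{1k})(e_{2k}^*-e_{23}^*)
=t_{13,2k}(\xi)\,t_{1k,23}(-\xi)\,t_{1k,2k}(\xi)\,t_{13,23}(-\xi).$$
The first two factors lie in $H$, hence so does $t_{1k,2k}(\xi)\,t_{13,23}(-\xi)$. Divide $x_{12}(\xi)=\prod_{k\geq3}t_{1k,2k}(\xi)$ by these $n-3$ elements.
\end{proof}

The factor $n-2$ cannot be dropped. Here is the quickest way to see that \eqref{eq:clause} fails.

\begin{example}
Let $F$ be a field in which $n-2=0$, say $F=\mathbb F_3$ and $n=8$. Let $R=F[\delta]/(\delta^2)$ and
$$\mathcal M=\{Y\in\M_N(F)\mid\tr(YD(z))=0\text{ for all }z\in\M_n(F)\}.$$
By \eqref{eq:D}, the space $\mathcal M$ is stable under conjugation by $\bw{2}(\SL_n(F))$. It contains every $X_{ij}$, since $\tr(X_{ij}D(z))=(n-2)z_{j,i}$. So $H=\bw{2}(\SL_n(F))\ltimes(e+\delta\mathcal M)$ is an overgroup. Now $\tr(e_{I,J}D(z))=D(z)_{J,I}$ vanishes for all $z$ when $I,J$ are disjoint, but not when they are adjacent. Hence $t_{12,34}(\delta)\in H$ and $t_{13,23}(\delta)\notin H$.
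\end{example}

\subsection{Level computation}\label{ss:level}

Let $H$ be an overgroup. For $I\neq J$ consider the additive group $A_{I,J}=\{\xi\in R\mid t_{I,J}(\xi)\in H\}$.

\begin{proposition}\label{prop:chain}
The group $A_{I,J}$ depends only on $k=|I\cap J|$. Denote it by $A_k$. Each $A_k$ is an ideal, and
$$A_0\supseteq A_1\supseteq\dots\supseteq A_{m-1}\supseteq A_0^2.$$
\end{proposition}

\begin{proof}
The group $\E_n(R)$ contains a signed permutation matrix for every $\sigma\in S_n$. Its exterior power conjugates $t_{I,J}(\xi)$ to $t_{\sigma I,\sigma J}(\pm\xi)$. This proves the first claim.

Since $n>2m$, there is $i\notin I\cup J$. Take $j\in I$ and put $I'=(I\setminus j)\cup i$. The matrix $x_{ij}(\zeta)$ sends $e_I$ to $e_I\pm\zeta e_{I'}$ and fixes the row $e_J^*$. Therefore
\begin{equation}\label{eq:conj}
{}^{x_{ij}(\zeta)}t_{I,J}(\xi)=t_{I',J}(\pm\zeta\xi)\,t_{I,J}(\xi).
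\end{equation}
With $j\notin J$ this gives $RA_k\subseteq A_k$. With $j\in J$, which is possible for $k\geq1$, it gives $A_k\subseteq A_{k-1}$.

If $I,J$ are adjacent, then $|I\cup J|=m+1\leq n-m$, so some index $K$ is disjoint from both. The relation $[t_{I,K}(\xi),t_{K,J}(\eta)]=t_{I,J}(\xi\eta)$ gives $A_0^2\subseteq A_{m-1}$.
\end{proof}

\begin{lemma}\label{lem:relative}
Let $A$ be an ideal. If an overgroup $H$ contains $t_{I,J}(\xi)$ for all $I\neq J$ and $\xi\in A$, then $\E_N(R,A)\leq H$.
\end{lemma}

\begin{proof}
Let $f$ be a row with entries in $A$, and let $w=he_K$ with $h\in E$ and $fw=0$. Then
\begin{equation}\label{eq:good}
e+wf={}^h(e+e_K\,fh)={}^h\Bigl(\prod_{L\neq K}t_{K,L}\bigl((fh)_L\bigr)\Bigr)\in H.
\end{equation}
By (F1) it suffices to show that $H$ contains
$${}^{t_{J,I}(\zeta)}t_{I,J}(\xi)=e+(e_I+\zeta e_J)f,\qquad f=\xi(e_J^*-\zeta e_I^*),\quad\xi\in A,\ \zeta\in R.$$
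Write $I\setminus J=\{i_1,\dots,i_d\}$ and $J\setminus I=\{j_1,\dots,j_d\}$, and put $h=x_{j_1i_1}(\pm\zeta)\,x_{j_2i_2}(1)\cdots x_{j_di_d}(1)$. For a suitable choice of the sign,
$$w=he_I=e_I+\zeta e_J+\sum_{K\neq I,J}\gamma_Ke_K,\qquad\gamma_K\in R.$$
The row $f$ annihilates $w$ and every $e_K$ in the sum. Hence
$$e+(e_I+\zeta e_J)f=(e+wf)\prod_{K\neq I,J}\bigl(e+e_K(-\gamma_Kf)\bigr),$$
and each factor lies in $H$ by \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put $A=A_{m-1}$. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:relative}, we have $\E_N(R,A)\leq H$. Every ideal with this property is contained in $A_{m-1}$, so $A$ is the largest one. If $t_{I,J}(\xi)\in H$, then $\xi\in A_0$. Thus $\xi^2\in A$, and $c\,\xi\in A$ by Lemma~\ref{lem:square}. The last claim is the definition of $A_{m-1}$.
\end{proof}

\subsection{Sharpness}\label{ss:sharp}

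\begin{lemma}\label{lem:diag}
If $a\in\GL_n(R)$ and $\bw{m}a=t_{K,L}(\eta)$, then $a$ is diagonal and $\eta=0$.
\end{lemma}

\begin{proof}
Let $i\neq j$. As $\binom{n-2}{m-1}\geq2$, there is an index $I\neq L$ with $i\in I$ and $j\notin I$. Then $ae_i\wedge e_I=ae_i\wedge(\bw{m}a)e_I=0$. The coefficient of $e_j\wedge e_I$ on the left is $a_{j,i}$. So $a$ is diagonal, and therefore $\bw{m}a$ is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H=\langle E,t_{I,J}(\xi)\rangle$. Its level contains $\xi^2R+c\,\xi R$ by Theorem~\ref{thm:level}. After factoring out this ideal, we may assume that $B=\xi R$ satisfies $B^2=cB=0$, and we must show that the level is zero.

Put $Z=X_{12}$ if $m=2$, and $Z=X_{13}X_{24}$ if $m\geq3$. Define
$$\tau(Y)=\tr(ZY),\qquad\mathcal M=\{Y\in\M_N(B)\mid\tau({}^hY)=0\text{ for all }h\in E\}.$$
As $B^2=0$, the set $e+\mathcal M$ is a group, and $E$ normalizes it. For $h\in E$, the matrix $h^{-1}Zh$ is a product of fewer than $m$ operators $D(z)$, each of which changes at most one element of an index. Since $I\cap J=\varnothing$, we get $\tau({}^he_{I,J})=(h^{-1}Zh)_{J,I}=0$. Thus $\xi e_{I,J}\in\mathcal M$, and $H\leq E\cdot(e+\mathcal M)$.

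Let $\eta$ belong to the level. Choose $K,L$ with $Z_{L,K}=\pm1$, and write
$$t_{K,L}(\eta)=(\bw{m}a)(e+Y),\qquad a\in\E_n(R),\ Y\in\mathcal M.$$
By Lemma~\ref{lem:diag} over $R/B$, the off-diagonal entries of $a$ lie in $B$, and $\bw{m}a\equiv e\pmod B$. Hence $t_{K,L}(\eta)=\bw{m}a+Y$. Since $\tau(e)=\tau(Y)=0$, we obtain $\pm\eta=\tau(\bw{m}a)$.

If $m\geq3$, then $\tau(\bw{m}a)$ is a signed sum of minors of $a$ that use the rows $3,4$ and omit the columns $3,4$. These minors lie in $B^2=0$.

If $m=2$, the congruences $a_{k,k}a_{2,2}\equiv1\equiv a_{1,1}a_{2,2}$ give $a_{k,k}\equiv a_{1,1}\pmod B$ for $k\geq3$. Therefore
$$\tau(\bw{2}a)=\sum_{k\geq3}(a_{2,1}a_{k,k}-a_{2,k}a_{k,1})=(n-2)\,a_{2,1}a_{1,1}\in cB=0.$$
In both cases $\eta=0$.
\end{proof}

\begin{remark}
If $\xi$ is not in the level $A$ of this group $H$, then \eqref{eq:sandwich} fails for every ideal $A'$. Indeed, the left inclusion forces $A'\subseteq A$. By \eqref{eq:conj}, the right inclusion gives $t_{I',J}(\pm\xi)\in E\cdot\E_N(R,A')$. Lemma~\ref{lem:diag} over $R/A$ then gives $\xi\in A$. In particular, the standard description for exterior squares stated for all $n\geq6$ in \cite[\S4]{L} needs a further hypothesis.
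\end{remark}

\subsection{Normalizer of \texorpdfstring{$\bw{m}\E_n(R)$}{the exterior power}}\label{ss:norm}

Let $\varepsilon_u$ be exterior multiplication by a column $u$, and let $\iota_f$ be contraction with a row $f$. Then $D(uf)=\varepsilon_u\iota_f$. The relations $\varepsilon_u^2=\iota_f^2=0$ and $\iota_f\varepsilon_u+\varepsilon_u\iota_f=fu$ give
\begin{align}
D(uf)D(u'f')&=(fu')\,D(uf')-\varepsilon_u\varepsilon_{u'}\iota_f\iota_{f'},\label{eq:two}\\
D(uf)D(u'f')D(uf)&=(fu')(f'u)\,D(uf)\qquad\text{if }fu=0.\label{eq:three}
\end{align}

\begin{lemma}\label{lem:scalar}
Let $S\subseteq R^n$ be spanned by one or two vectors of a basis, and let $a\in\GL_n(R)$. If $\im(\bw{m}a-e)\subseteq S\wedge\bw{m-1}R^n$, then $\im(a-\lambda e)\subseteq S$ for some $\lambda\in R$ with $\lambda^m=1$.
\end{lemma}

\begin{proof}
Let $p\colon R^n\to R^n/S$ be the projection and $q=pa$. The hypothesis says that $\bw{m}q=\bw{m}p$. So for all $v,w_2,\dots,w_m\in R^n$,
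$$qv\wedge pv\wedge pw_2\wedge\dots\wedge pw_m=qv\wedge qv\wedge qw_2\wedge\dots\wedge qw_m=0.$$
The module $R^n/S$ is free of rank at least $n-2>m$, and the $pw_s$ are arbitrary. Hence $qv\wedge pv=0$ for all $v$.

Choose vectors $v_i$ whose images $pv_i$ form a basis. Then $qv_i=\lambda_i\,pv_i$, and substituting $v+v_i$ for $v$ gives $(qv-\lambda_i\,pv)\wedge pv_i=0$. The case $v=v_j$ shows that all $\lambda_i$ equal one scalar $\lambda$. The general case then gives $q=\lambda p$, and $\lambda^m=1$ follows.
\end{proof}

\begin{lemma}\label{lem:transvection}
Let $R$ be local and $a\in\GL_n(R)$. If $Y=\bw{m}a-e$ is conjugate to $X_{12}$ under $\GL_N(R)$, then $Y=D(uf)$ for a column $u$ and a row $f$ with $fu=0$.
\end{lemma}

\begin{proof}
Over the residue field $Y$ is nilpotent and nonzero, so $a$ is not scalar there. Hence $R^n$ has a basis of the form $v,av,v_3,\dots,v_n$. Put $S=Rv+Rav$. For $w\in\bw{m-1}R^n$ write $aw$ for $(\bw{m-1}a)w$, so that
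$$Y(v\wedge w)=av\wedge aw-v\wedge w.$$
Let $w$ run over the $r=\binom{n-2}{m-1}$ products of $m-1$ of the vectors $v_3,\dots,v_n$. Multiplying by $av$, we see that the resulting $r$ vectors $Y(v\wedge w)$ are independent over the residue field. The module $\im Y\cong\im X_{12}$ is free of rank $r$, so they generate it by Nakayama's lemma. In particular, $\im Y\subseteq S\wedge\bw{m-1}R^n$.

Dividing $a$ by an $m$-th root of unity changes neither $Y$ nor $S$. By Lemma~\ref{lem:scalar}, we may thus assume that $\im(a-e)\subseteq S$. Put $u=av-v$. Then $aw-w\in S\wedge\bw{m-2}R^n$ and $v\wedge S=R\,(v\wedge u)$, whence
$$Y(v\wedge w)=u\wedge aw+v\wedge(aw-w)\in u\wedge\bw{m-1}R^n.$$
Apply Lemma~\ref{lem:scalar} again, now to $Ru$. After a second rescaling we get $a=e+uf$, that is, $Y=D(uf)$. Finally, $0=Y^2=(fu)Y$ by \eqref{eq:two}, and $Y$ has an invertible entry. So $fu=0$.
\end{proof}

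\begin{proposition}\label{prop:normalizer}
For every commutative ring $R$, we have $N_{\GL_N(R)}\bigl(\bw{m}\E_n(R)\bigr)=\bw{m}\GL_n(R)$.
\end{proposition}

\begin{proof}
One inclusion is (F3). Conversely, let $g$ normalize $E$. We use only that each ${}^gx_{ij}(1)$ is the exterior power of a matrix in $\GL_n(R)$, a property that survives localization. The equations defining $\bw{m}\GL_n$ can be checked in the localizations at maximal ideals, so we may assume that $R$ is local. By Lemma~\ref{lem:transvection},
$$Y_{ij}:={}^gX_{ij}=D(u_{ij}f_{ij}),\qquad f_{ij}u_{ij}=0.$$
Each $Y_{ij}$ is nonzero over the residue field, and so are $u_{ij}$ and $f_{ij}$.

\emph{Step 1: for distinct $i,j,k$, we have $f_{jk}u_{ij}=0$ and $Y_{ik}=D(\alpha\,u_{ij}f_{jk})$, where $\alpha=f_{ij}u_{jk}$.}

Suppose that $\alpha$ is not invertible, and pass to the residue field. The operator $Y_{ij}Y_{jk}$ has the same rank as $X_{ij}X_{jk}$, namely $\binom{n-3}{m-1}$. By \eqref{eq:two} it equals $-\varepsilon_{u_{ij}}\varepsilon_{u_{jk}}\iota_{f_{ij}}\iota_{f_{jk}}$. Hence $f_{ij}$ and $f_{jk}$ are independent. Their common kernel $W$ has dimension $n-2$ and contains $u_{jk}$. The image of the operator lies in $u_{ij}\wedge u_{jk}\wedge\bw{m-2}W$, which has dimension at most $\binom{n-3}{m-2}$. This is less than $\binom{n-3}{m-1}$ because $n>2m$, a contradiction.

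So $\alpha\in R^*$. The relation $X_{ij}X_{jk}X_{ij}=0$ and \eqref{eq:three} give $\alpha\cdot f_{jk}u_{ij}=0$, hence $f_{jk}u_{ij}=0$. The formula for $Y_{ik}=Y_{ij}Y_{jk}-Y_{jk}Y_{ij}$ now follows from \eqref{eq:D}.

\emph{Step 2: a change of basis.} Put $u_1=u_{12}$ and $f_1=f_{21}$. Step~1 for the triples $(1,2,k)$ and $(k,2,1)$ shows that for every $k\geq2$ there are $u_k$ and $f_k$ with
$$Y_{1k}=D(u_1f_k),\qquad Y_{k1}=D(u_kf_1),\qquad f_ku_1=f_1u_k=0.$$
For $j,k\geq2$ we have $X_{1j}X_{k1}X_{1j}=\delta_{jk}X_{1j}$, so \eqref{eq:three} gives $(f_ju_k)(f_1u_1)=\delta_{jk}$. Thus $\gamma=f_1u_1$ is invertible. Divide $f_1$ by $\gamma$ and multiply $u_2,\dots,u_n$ by $\gamma$. Now $f_ju_k=\delta_{jk}$ for all $j,k\geq1$. The matrix $b$ with columns $u_1,\dots,u_n$ is therefore invertible, and ${}^be_{j,k}=u_jf_k$.

By \eqref{eq:D}, the matrix $g'=(\bw{m}b)^{-1}g$ commutes with all $X_{1k}$ and $X_{k1}$, and hence with all $X_{ij}$. It is diagonal, because it commutes with every $e_{I,I}=\prod_{i\in I,\,j\notin I}X_{ij}X_{ji}$. Its diagonal entries at adjacent indices agree, because it commutes with the $X_{ij}$. So $g'$ is a scalar $\lambda\in R^*$, and $g=\lambda\cdot\bw{m}b\in\bw{m}\GL_n(R)$.
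\end{proof}

\subsection{Normalizer of \texorpdfstring{$\E\bw{m}\E_n(R,A)$}{the lower bound}}\label{ss:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $P=E\cdot\E_N(R,A)$, so that $\rho_A(P)=\rho_A(E)=\bw{m}\E_n(R/A)$. If $g$ normalizes $P$, then $\rho_A(g)$ normalizes $\rho_A(P)$. By Proposition~\ref{prop:normalizer}, it lies in $\bw{m}\GL_n(R/A)$.

Conversely, let $\rho_A(g)\in\bw{m}\GL_n(R/A)$. By (F3), for each $x\in E$ we can write ${}^gx=x'k$ with $x'\in E$ and $k\in\GL_N(R,A)$. By (F2), the matrix $k$ lies in $\E_N(R)$ and is central there modulo $\E_N(R,A)$. Hence
$${}^g[x,y]\equiv[x',y']\pmod{\E_N(R,A)}\qquad\text{for all }x,y\in E.$$
Since $E$ is perfect, ${}^gE\leq P$. Since $\E_N(R,A)$ is normal in $\GL_N(R)$, we get ${}^gP\leq P$. The same holds for $g^{-1}$, so $g$ normalizes $P$.
\end{proof}

\end{document}
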